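# Universality of local maxima and the length of adaptive walks in the NK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle both conjectures of Limic and Pemantle on the NK model of evolution. Their universality conjecture is true: with adjacent interactions, the probability that a genome is a local maximum is $K^{-(1+o(1))N/K}$ as $K,N/K\to\infty$, uniformly over all continuous fitness distributions. We determine the worst-case error in the exponent up to a factor $\sqrt{\log\log K}$. Their extremality conjecture is false, even for the normal distribution. We also analyse the evolutionary dynamics. With random interactions and $K$ proportional to $N$, we prove a central limit theorem for the length of the adaptive walk and find the fitness at which it stops.

## 1. Introduction

Put $k=K+1$ and $L=\log k$. Let $V_1,\dots,V_N$ be $k$-element sets covering the set of loci $\mathbb Z_N$. The fitness of a genome $\sigma\in\{0,1\}^N$ is
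$$H(\sigma)=\sum_{a=1}^N Y_a(\sigma|_{V_a}),$$
where the $N2^k$ *entries* $Y_a(x)$ are i.i.d. with a continuous distribution $F$ [9, 10]. There are three standard interaction structures.

- **Adjacent:** $V_a=\{a,\dots,a+K\}$.
- **Random:** $V_a$ consists of $a$ and $K$ other loci chosen uniformly, independently for each $a$.
- **Block:** the $V_a$ are $N/k$ disjoint sets, each repeated $k$ times.

A genome is a *local maximum* if it is fitter than its $N$ neighbours. Let $p$ be the probability that a given genome is a local maximum. Let $\mathcal N$ be the number of local maxima, so that $\mathbb E\mathcal N=2^Np$. The *adaptive walk* starts at a fixed genome and repeatedly moves to a uniformly chosen fitter neighbour, until it reaches a local maximum.

### Previous results

The basic questions are how many local maxima there are, how high they are, and where the walk ends. For normal $F$ and large $K$, Weinberger [15] argued heuristically that $-\log p\approx NL/k$, that local maxima have $H/N\approx\sqrt{2L/k}$, and that walks have length about $NL/k$.

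Evans and Steinsaltz [3] and Durrett and Limic [2] began the rigorous study of the adjacent model, mainly for fixed $K$. The best large-$K$ results on $p$ are due to Limic and Pemantle [11]. For normal $F$ they proved
$$L-C\log L\le -\frac kN\log p\le L+C\sqrt L .$$
For general $F$ and $N/k\to\infty$, they placed this quantity between $(1-o(1))L$ and $(3+o(1))L$. They obtained the constant $1$ for the Cauchy distribution and for a "fat-tail" limit $p_{\rm fat}$, in which sums are replaced by maxima. Their Conjecture 1 states that $3$ can be replaced by $1$ for every $F$. Their Conjecture 2 states that $\inf_F p=p_{\rm fat}$.

Universality is still recorded as a conjecture in [13] and in the recent work of Chen and Tang [1] on the global maximum. Hwang, Schmiegelt, Ferretti and Krug [8] found by methods of statistical physics that the constant is $2$ for mean-field and random structures; see also [6]. Adaptive walks are understood when $k=N$ [5, 12], and hence in the block model [13, 14]. For overlapping interactions, I know of only heuristics and simulations for their asymptotic length and height [13, 15].

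### New results

Put $\varepsilon=\sqrt{(\log L)/L}$ and $R=\varepsilon L=\sqrt{L\log L}$.

**Theorem 1 (universality).** *There are absolute constants $C,k_0$ such that, in the adjacent model, for every continuous $F$ and all $N\ge k\ge k_0$,*
$$\frac Nk\log(k+1)\ \le\ -\log p\ \le\ \Big\lceil(1+3\varepsilon)\frac Nk\Big\rceil\,(L+CR).$$

No moments are assumed, and $F$ may depend on $N$ and $k$. In particular,
$$\log p\ge-(1+o(1))\lceil N/K+o(1)\rceil\log K .$$
This is Conjecture 1, in the form in which [11, Theorems 2.3 and 2.4] verify it in their two special cases. The $o(1)$ inside the ceiling matters only when $N/K$ is bounded and close to an integer.

**Theorem 2 (typical landscapes).** *In the adjacent model, let $k\to\infty$ and $N/k\to\infty$, with $N\le 2^{k/2}$.*

*(a) $\mathcal N/\mathbb E\mathcal N\to1$ in mean square, uniformly in $F$. Hence $\mathcal N=2^Nk^{-(1+o(1))N/k}$ with high probability.*

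*(b) Let $F$ be fixed, with mean $0$, variance $1$ and a finite moment generating function near $0$. With high probability, all but a vanishing fraction of the local maxima have $H/N=(1+o(1))\sqrt{2L/k}$.*

**Theorem 3 (the second-order term).** *There are absolute constants $c,C>0$ such that the following hold in the adjacent model for large $k$ and $N\ge2k$.*

*(a) For normal $F$, $\ L+cL^{1/3}\le-\frac kN\log p\le L+CL^{1/3}$.*

*(b) For some continuous $F$ depending on $k$, $\ -\frac kN\log p\ge L+c\sqrt L$.*

*(c) If $N\ge kL$, then $-\frac kN\log p_{\rm fat}\le L+\log L+C$.*

By (a) and (c), Conjecture 2 is false. By (b), the error $R$ in Theorem 1 is optimal up to a factor $\sqrt{\log L}$.

Call $F$ *regular* if it has mean $0$, variance $1$ and a density $f$ such that $e^{\lambda y}f(y)$ has bounded integral and bounded total variation, uniformly for $\lambda$ near $0$. The standardized uniform, normal and exponential distributions are regular.

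**Theorem 4 (adaptive walks).** *Consider the random structure with a fixed regular $F$. Let $N\to\infty$ with $\alpha=k/N$ bounded away from $0$. The length $M$ of the adaptive walk and its endpoint $\sigma_M$ satisfy*
$$\frac{M-NL/k}{\sqrt{NL/k}}\ \Rightarrow\ N(0,1),\qquad \frac{H(\sigma_M)}N=(1+o_P(1))\sqrt{\frac{2(2-\alpha)L}{k}}.$$

This proves Weinberger's length formula in this regime. It also gives a sharp form, for adaptive walks, of Kauffman's "complexity catastrophe" [9]: when $K$ grows in proportion to $N$, the fitness per locus attained by selection falls to that of a random genome. The theorem does not cover walks with adjacent interactions or with $K=o(N)$.

Finally, the constants $1$ and $2$ of [8] are extremal in the following sense.

**Proposition 5.** *For every structure and every continuous $F$, we have $p\le(k+1)^{-N/k}$, with equality for the block model. If $F$ is normal and every locus lies in $k$ of the sets $V_a$, then $-\log p\le \frac Nk(\sqrt{2L}+1)^2$.*

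Below, $k$ is large and $c,C$ are positive constants that may change from line to line. They are absolute, except in the proofs of Theorems 2(b) and 4.

## 2. Preliminaries and proof of Proposition 5

Say that $\sigma$ is *stable at $i$* if it is fitter than its neighbour across locus $i$. For fixed $\sigma$, these events are increasing in the entries used by $\sigma$ and decreasing in all other entries. By Harris's inequality [7], they and their intersections are positively correlated.

We also use **Finner's inequality** [4]. Suppose that $f_i\ge0$ are functions of independent random variables, and that each variable appears in at most $m$ of the functions. Then
$$\mathbb E\prod_i f_i\le\prod_i(\mathbb E f_i^{\,m})^{1/m}.$$

Write $Y_a=Y_a(0)$ and $S_i=\sum_{a:\,i\in V_a}Y_a$. Let $d_i$ be the number of terms of $S_i$, and let $F_d$ be the distribution function of a sum of $d$ independent samples from $F$. The new entries used by different neighbours of the genome $0$ are distinct. Conditioning on $(Y_a)$ therefore gives the formula of [11, 15]:
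$$p=\mathbb E\prod_{i}F_{d_i}(S_i).\tag{1}$$

*Proof of Proposition 5.* Each factor in (1) is uniform on $[0,1]$, and each $Y_a$ appears in $k$ factors. Finner's inequality gives $p\le(k+1)^{-N/k}$. In the block model the factors form $N/k$ independent groups of $k$ identical ones, so equality holds.

For the second claim, take $F$ standard normal. Let $\mathbb P_\mu$ be the law obtained by adding $\mu=2\sqrt{L/k}$ to every $Y_a(0)$. Under $\mathbb P_\mu$, stability at a given locus fails with probability $1-\Phi(\sqrt{2L})\le 1/(2k)$. By Harris's inequality, $0$ is then a local maximum with probability at least $e^{-N/k}$. For $r>1$, Hölder's inequality gives
$$e^{-N/k}\le p^{1-1/r}\,\|d\mathbb P_\mu/d\mathbb P\|_r=p^{1-1/r}e^{2(r-1)LN/k}.$$
Take $r=1+(2L)^{-1/2}$. ∎

## 3. Proof of Theorem 1

The first inequality is contained in Proposition 5.

In the adjacent model, the $S_i$ are the sums of $(Y_a)$ over the $N$ *windows*, that is, the arcs of $k$ consecutive sites. Choose $t$ with $F_k(t)=1-1/k$, and put
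$$B=\lceil1/\varepsilon\rceil,\qquad n=k-B,\qquad r=\lceil(1+3/B)N/k\rceil.$$
Then $L/B\le R$, $B\log L\sim R$, $r\le 3N/k$ and $N\le rn$. By (1),
$$p\ge(1-1/k)^N\,\mathbb P(\min_iS_i\ge t).$$
It therefore suffices to prove
$$\mathbb P(\min_i S_i\ge t)\ge e^{-r(L+CR)}.\tag{2}$$

A large window sum may be caused by a few huge terms, by many small ones, or by any mixture. We separate the $B$ largest terms and repeat them almost periodically around the circle. The key point is that, for every $F$, the remaining terms can be handled by an exponential tilt with controlled jumps.

### Step 1. The largest terms

Let $Y$ have law $F$ and put $\pi(y)=k\,\mathbb P(Y\ge y)$, so that $\pi(Y)$ is uniform on $[0,k]$. For $\mathbf v=(v_1,\dots,v_B)$, define
$$Q(\mathbf v)=\mathbb P\Big(\max_{a\le n}Y_a<\min_jv_j,\ \ \sum_{a\le n}Y_a+\sum_jv_j\ge t\Big).$$
Decomposing according to the $B$ largest of $k$ terms gives
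$$\frac1k=\binom kB\int Q\,dF^{\otimes B}.$$

The probability that one of $k$ terms has $\pi<1/(4k)$ is at most $1/(4k)$. The probability that fewer than $B$ of them have $\pi\le3L$ is at most $e^{B-3L(1-1/e)}\le 1/(4k)$. So the region in which every $\pi(v_j)$ lies in $[1/(4k),3L]$ contributes at least $1/(2k)$ to the right side.

We have $\binom kB\le k^B$, and
$$\int_{\{1/(4k)\le\pi\le3L\}}\frac{k\,dF}{\pi}=\log(12kL)\le2L.$$
Hence some $\mathbf v$ in this region satisfies
$$Q(\mathbf v)\prod_{j}\pi(v_j)\ge\frac{1}{2k\,(2L)^{B}}\ge e^{-L-2R}.\tag{3}$$
Fix this $\mathbf v$, and write $Q=Q(\mathbf v)$ and $v=\min_jv_j$. Since $Q\le1$ and $\pi(v_j)\le\pi(v)\le3L$, (3) implies
$$Q\ge e^{-2L},\qquad e^{-2R}\le e^{-2L/B}\le\pi(v)\le3L.\tag{4}$$

### Step 2. Tilting the remaining terms

Let $Z=\min(Y,v)$. For $\theta>0$, put
$$\psi(\theta)=\log\mathbb Ee^{\theta Z},\qquad d\mathbb P_\theta=e^{\theta Z-\psi(\theta)}dF,\qquad\mu=\mathbb E_\theta Z,\qquad I=\theta\mu-\psi(\theta).$$
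These quantities are finite because $Z$ is bounded above. By bounded convergence, $I$ is continuous in $\theta$, tends to $0$ as $\theta\to0$, and tends to $\log(k/\pi(v))$ as $\theta\to\infty$. We may therefore fix $\theta$ so that
$$nI=\log(1/Q)+120R\le3L.\tag{5}$$
Chernoff's bound gives $\log Q\le n\psi(\theta)-\theta(t-\sum_jv_j)$. With (5), this becomes
$$\sum_jv_j+n\mu\ge t+120R/\theta.\tag{6}$$

Put $X=\theta(Z-\mu)$ and $\varphi(x)=e^{-x}-1+x\ge0$. Since $d\mathbb P_\theta/dF=e^{X+I}$ and $\mathbb E_\theta X=0$,
$$\mathbb E_\theta\varphi(X)=e^I-1\le4L/k.\tag{7}$$
This controls both tails and the variance of $X$.

*Upper tail.* The largest value of $X$ is $h=\theta(v-\mu)$. By (4), $\mathbb P_\theta(X=h)\ge e^{h-2R}/k$. If $h\ge1$, then $\varphi(h)\ge1/e$, and (7) gives $e^{h-2R}\le4eL$. In all cases, therefore, $X\le3R$.

*Variance.* We have $\varphi(x)\ge x^2/(2+x_+)$ for all real $x$. Hence $\mathbb E_\theta X^2\le4(2+3R)L/k$.

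*Lower tail.* We have
$$\mathbb E_\theta[\,|X|;X<-R\,]\le\frac{4L}k\,\sup_{y\ge R}\frac y{\varphi(-y)}\le\frac1{2k}.$$

Let $\nu$ be $\mathbb P_\theta$ conditioned on $X\ge-R$, and let $m=\mathbb E_\nu X$. These estimates show that
$$0\le m\le\frac1k,\qquad|X-m|\le4R\ \ \nu\text{-a.s.},\qquad\operatorname{Var}_\nu X\le\frac{13RL}k,\qquad dF\ge e^{-X-I-1/k}d\nu.\tag{8}$$

We need a standard confinement estimate of Mogulskii type, and include its proof.

**Lemma 6.** *Let $\xi_1,\dots,\xi_J$ be i.i.d. and centred, with variance $s^2$ and $|\xi_1|\le A$. With probability at least $\exp(-Js^2/A^2)$, all their partial sums lie in $[-10A,10A]$.*

*Proof.* Put $W=10A$ and $f(x)=((1-x^2/W^2)_+)^2$. Then $f'$ is Lipschitz, $f''\ge-4/W^2$ almost everywhere, and $f$ is convex on each of the half-lines $|x|\ge0.6W$.

If $|x|\ge0.7W$, Jensen's inequality gives $\mathbb Ef(x+\xi_1)\ge f(x)$. Otherwise $f(x)\ge1/4$, and Taylor's formula gives $\mathbb Ef(x+\xi_1)\ge f(x)-2s^2/W^2$. In both cases,
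$$\mathbb Ef(x+\xi_1)\ge(1-8s^2/W^2)f(x).$$
Iterate this for the walk killed on leaving $[-W,W]$, outside which $f$ vanishes. Since $f\le f(0)=1$, the survival probability is at least $(1-8s^2/W^2)^J\ge\exp(-Js^2/A^2)$. ∎

### Step 3. Making every window large

Divide the circle into $rB$ consecutive *cells* whose lengths differ by at most one. Every cell has length between $k/(4B)$ and $k/(B+1)$. Label the cells periodically by $1,\dots,B$. Every window contains $B$ consecutive whole cells, and hence one with each label.

A *marking* is a choice of one site in each cell. Let $X_a$ be the value of $X$ at $Y=Y_a$. Call a marking *successful* if both of the following hold.

1. The marked site $a$ of each cell with label $j$ has $Y_a\ge v_j$.
2. All partial sums of $X_a-m$ over the unmarked sites, taken in the order $1,\dots,N$, lie in $[-40R,40R]$.

A successful marking forces $\min_iS_i\ge t$. To see this, fix a window and select $B$ of its marked sites, one with each label. They contribute at least $\sum_jv_j$. Among the other $n$ sites, a marked site has $Y_a\ge v\ge\mu$, and an unmarked site has $Y_a\ge\mu+(X_a-m)/\theta$. The sum of $X_a-m$ over the unmarked sites of an arc is a signed sum of at most three partial sums, so it is at least $-120R$. By (6), the window sum is at least $t$.

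By Lemma 6 and (8), condition 2 has probability at least $e^{-NL/(kR)}\ge e^{-RN/k}$ when the unmarked variables have law $\nu$. On that event, their $X_a$ sum to at most $40R+N/k$. By the last inequality in (8), condition 2 has probability at least $e^{-NI-CRr}$ under $F$.

Let $U$ be the number of successful markings. There are at least $(k/(4B))^{rB}$ markings. Using $N\le rn$, (5) and (3), we obtain
$$\mathbb EU\ge(4B)^{-rB}\Big(\prod_j\pi(v_j)\Big)^re^{-NI-CRr}\ge\Big(Q\prod_j\pi(v_j)\Big)^re^{-CRr}\ge e^{-r(L+CR)}.$$

### Step 4. Removing the overcount

For each cell $D$, let $T_D$ be the number of its sites with $Y_a\ge v$. Then $U\le\prod_DT_D$. The $T_D$ are independent binomial variables with means at most $3L$, by (4). Hence
$$\mathbb ET_D^{\,L}\le L^L\,\mathbb Ee^{T_D}\le(e^6L)^L,\qquad\text{so}\qquad\|U\|_L\le(e^6L)^{rB}\le e^{2Rr}.$$
Hölder's inequality gives $\mathbb EU\le\|U\|_L\,\mathbb P(U>0)^{1-1/L}$. Thus $\mathbb P(U>0)\ge e^{-r(L+CR)}$. This proves (2), and with it Theorem 1. ∎

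## 4. Proof of Theorem 2

**(a)** Partition the loci into arcs with lengths between $k/2$ and $k$. The probability that a genome is stable at every locus of a given arc is the same for all $N\ge2k$. By Theorem 1 with $N=2k$, it is at least $k^{-4}$.

Given a genome $\eta$, call an arc *bad* if it meets some $V_a$ on which $\eta$ has at most two ones. Let $b(\eta)$ be the number of bad arcs. Let $A_\eta$ be the event that $\eta$ is stable at all loci outside the bad arcs. Harris's inequality gives $p\ge\mathbb P(A_\eta)k^{-4b(\eta)}$.

The event $A_\eta$ involves only entries $Y_a(x)$ in which $x$ has at least two ones. It is therefore independent of the event that $0$ is a local maximum. Consequently, for a uniformly random genome $\eta$,
$$\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le\mathbb E\,k^{4b(\eta)}.$$
Each arc is bad with probability at most $2k^32^{-k}$, and each coordinate of $\eta$ affects at most five arcs. By Finner's inequality, the right side is at most $(1+2k^{23}2^{-k})^N$, which tends to $1$.

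**(b)** Let $\mathbb E^*$ denote expectation conditional on $0$ being a local maximum. For any function $g\ge0$, the inequalities of Jensen and Finner give
$$\exp\Big(\frac Nk\,\mathbb E^*g(S_1)\Big)\le\frac1p\,\mathbb E\prod_iF_k(S_i)e^{g(S_i)/k}\le\frac1p\Big(\mathbb E\big[F_k(S_1)^ke^{g(S_1)}\big]\Big)^{N/k}.$$
By Theorem 1,
$$\mathbb E^*g(S_1)\le(1+o(1))L+\log\mathbb E\big[F_k(S_1)^ke^{g(S_1)}\big].$$

Put $z=-\log(1-F_k(S_1))$ and $w=-\log F_k(S_1)$. Without conditioning, $z$ is standard exponential, so
$$\mathbb E\big[(1-e^{-z})^ke^{|z-L|/2}\big]\le\frac1k\int_{\mathbb R}\exp\big(-e^{-y}+|y|/2-y\big)\,dy=\frac Ck.$$
Taking $g=|z-L|/2$ gives $\mathbb E^*|z-L|=o(L)$. Taking $g=kw$ gives $\mathbb E^*w\le2L/k$.

Cramér's moderate deviation theorem gives $-\log(1-F_k(x\sqrt{2kL}))\sim x^2L$ for each $x>0$. Hence $S_1/\sqrt{2kL}\to1$ in conditional probability. Chernoff's bound gives the pointwise inequalities
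$$(S_1)_+\le C(\sqrt{kz}+z),\qquad(S_1)_-\le C(\sqrt{kw}+w).$$
With the bounds on $z$ and $w$, these imply uniform integrability. Thus $\mathbb E^*|S_1/\sqrt{2kL}-1|\to0$.

Since $H(0)=k^{-1}\sum_iS_i$, it follows that
$$\mathbb E^*\big|H(0)/N-\sqrt{2L/k}\big|=o(\sqrt{L/k}).$$
So for each $\delta>0$, the expected number of local maxima with $|H/N-\sqrt{2L/k}|>\delta\sqrt{L/k}$ is $o(\mathbb E\mathcal N)$. Markov's inequality and part (a) finish the proof. ∎

## 5. Proof of Theorem 3

The second-order term is the cost of keeping the window sums nearly constant. The following lemma bounds that cost from below.

**Lemma 7.** *Let $N\ge2k$ and $1\le b\le k$. Let $(\xi_a)_{a\in\mathbb Z_N}$ be i.i.d. with finite log moment generating function $\psi$, and let $T_i$ be their window sums. Fix $\theta>0$, let $\mathbb E_\theta$ refer to the exponentially tilted law, and put $\mu=\psi'(\theta)$ and $I=\theta\mu-\psi(\theta)$. Suppose that $f:\mathbb R\to[0,1]$ satisfies $f(s)^k\le e^{-2\theta(k\mu-s)}$ for every possible value $s<k\mu$ of $T_1$. Then*
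$$\mathbb E\prod_if(T_i)\le e^{-NI}\big(\mathbb E_\theta e^{-\theta b|D|/k}\big)^{N/(2b)},$$
*where $D$ is the difference of two independent sums of $b$ of the variables.*

*Proof.* By hypothesis, $f(s)\le\exp\{\frac\theta k(s-k\mu-|s-k\mu|)\}$ at every possible value $s$. Also $\sum_iT_i=k\sum_a\xi_a$. Changing measure and then using the triangle inequality,
$$\mathbb E\prod_if(T_i)\le e^{-NI}\,\mathbb E_\theta\prod_ie^{-\theta|T_i-k\mu|/k}\le e^{-NI}\,\mathbb E_\theta\prod_ie^{-\theta|T_{i+b}-T_i|/(2k)}.$$
Each difference $T_{i+b}-T_i$ is distributed as $D$, and each $\xi_a$ occurs in $2b$ of them. Apply Finner's inequality. ∎

**(a), lower bound.** Take $F$ standard normal, with density $\phi$. Let
$$u=\sqrt{2(L-\log L)},\qquad\theta=u/\sqrt k,\qquad f(s)=\Phi(s/\sqrt k),\qquad b=\lceil kL^{-1/3}\rceil.$$
For $x<u$, concavity of $\log\Phi$ gives
$$k\log\Phi(x)\le-k\phi(u)(u-x)\le-2u(u-x),$$
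because $k\phi(u)=L/\sqrt{2\pi}$. So Lemma 7 applies, with $kI=L-\log L$. The variable $\theta bD/k$ is centred normal, with variance tending to $4$. Hence $-\frac kN\log p\ge L-\log L+cL^{1/3}$.

**(a), upper bound.** Put $w=L^{-1/6}$, and shift each $Y_a$ by $\mu=(\sqrt{2L}+3w)/\sqrt k$. Brownian motion stays in $[-A,A]$ for time $N$ with probability at least $e^{-\pi^2N/(8A^2)}$. So under the shifted law $\mathbb P_\mu$, all partial sums of $Y_a-\mu$ have absolute value at most $w\sqrt k$ with probability at least $e^{-CL^{1/3}N/k}$.

On this event every $S_i\ge\sqrt{2kL}$, so the product in (1) is at least $(1-1/k)^N$. On the same event,
$$\frac{d\mathbb P}{d\mathbb P_\mu}\ge e^{-N\mu^2/2-\mu w\sqrt k}\ge e^{-(L+CL^{1/3})N/k}.$$
Multiplying the three bounds proves the claim.

**(b)** Let $m=\lceil\sqrt L\rceil$. Take $\xi$ Bernoulli with parameter $\lambda<m/k$, and let $\theta$ tilt it to parameter $m/k$. Choose $\lambda$ so that $kI=L-2\log L$. Here
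$$0\le k\psi(\theta)=k\log\frac{1-\lambda}{1-m/k}\le2m,$$
so $\theta m\sim L$. Moreover,
$$k\,\mathbb P(T_1=m)=ke^{-kI}\,\mathbb P_\theta(T_1=m)\ge cL^2/\sqrt m\ge2\theta m.$$
Thus $f(s)=\mathbb P(T_1\le s)$ satisfies the hypothesis of Lemma 7.

Take $b=\lceil k/m\rceil$. Then $\theta b/k\to1$, and under the tilted law $D$ converges to the difference of two independent Poisson variables of mean $1$. Therefore
$$\mathbb E\prod_if(T_i)\le\exp\Big(-\frac Nk\big(L-2\log L+c\sqrt L\big)\Big).$$
Let $F$ be the law of $\xi$ plus an independent uniform variable on $(0,1/k)$. Then $T_i=\lfloor S_i\rfloor$, so $F_k(S_i)\le f(T_i)$. Now apply (1).

**(c)** This is the argument of [11, Theorem 2.3]. In the fat-tail model, $0$ is stable at $i$ if the largest of the $k$ entries $Y_a$ with $i\in V_a$ exceeds all $k$ mutant entries that replace them.

Put $w=\lceil k/L\rceil$, and cover the loci by $\lceil N/(k-w)\rceil$ arcs of length at most $k-w$. The windows of the loci in one arc share at least $w$ entries $Y_a$. With probability at least $w/(w+k^2)\ge1/(2kL)$, one of these shared entries exceeds all the mutant entries of the arc. Harris's inequality gives
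$$-\log p_{\rm fat}\le\lceil N/(k-w)\rceil\log(2kL),$$
which implies (c). ∎

## 6. Proof of Theorem 4

Weinberger's heuristics treat fitness along a path as an autoregressive process. The adaptive walk, however, chooses its path using all the neighbours it has seen. We handle this by *planting*: we first sample a path and its fitness values from an ideal Markov chain, and then sample the landscape around it. We show that the result is close to the true process in total variation.

Put
$$\ell=\log N,\qquad\rho=1-\alpha,\qquad s=\sqrt{1-\rho^2},\qquad G=H/\sqrt N.$$
We call $G(\sigma)$ the *height* of $\sigma$, and write $|\sigma-\eta|$ for Hamming distance. By symmetry, the walk starts at $0$. Call a genome *small* if it has at most $2\ell^2$ ones.

A given set of $d$ loci misses $V_a$ with probability $\rho^d+O(d^2/N)$, provided it does not contain $a$. Hoeffding's inequality and a union bound show that, with high probability, the structure satisfies
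$$\operatorname{Cov}(G(\sigma),G(\eta))=\rho^{|\sigma-\eta|}+O(N^{-0.4})\quad\text{for all small }\sigma,\eta.\tag{9}$$
Fix such a structure. Let $\widetilde G$ be the centred Gaussian field with covariance exactly $\rho^{|\sigma-\eta|}$.

### Step 1. Comparison with the Gaussian field

**Lemma 8.** *Take $d\le2\ell^2$ small genomes on which $\widetilde G$ has covariance matrix $\Gamma$, with $\|\Gamma^{-1}\|\le Cd$. On $[-\ell^3,\ell^3]^d$, the joint density of $G$ at these genomes is $1+O(N^{-1/3})$ times that of $\widetilde G$.*

*Proof.* Let $\mathbf G$ be the vector of heights, fix $x$ in the box, and put $\lambda=\Gamma^{-1}x$. By Fourier inversion, the density at $x$ is
$$(2\pi)^{-d}\int_{\mathbb R^d}\mathbb E\big[e^{\zeta\cdot\mathbf G}\big]e^{-\zeta\cdot x}\,dt,\qquad\zeta=\lambda+it.$$
Write $\zeta\cdot\mathbf G=\sum_e\zeta_eY_e$, where $e$ runs over the at most $Nd$ entries involved. Then $|\zeta_e|\le\sqrt{d/N}\,|\zeta|$.

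For $|t|\le N^{0.01}$, Taylor expansion and (9) give
$$\log\mathbb Ee^{\zeta\cdot\mathbf G}=\tfrac12\zeta^{T}\Gamma\zeta+O(N^{-1/3}).$$
In this range the integrand is therefore $(1+O(N^{-1/3}))\,e^{-x^T\Gamma^{-1}x/2}e^{-t^T\Gamma t/2}$.

For the remaining range, we use that every sufficiently small tilt of $F$ has characteristic function bounded in modulus by $(1+cy^2)^{-1/2}$. This follows from Taylor expansion for small $y$, bounded variation for large $y$, and compactness in between. The imaginary parts $t_e$ of the $\zeta_e$ satisfy $t_e^2\le d|t|^2/N$. By (9) and the bound on $\Gamma^{-1}$, they also satisfy $\sum_et_e^2\ge c|t|^2/d$. Concavity of the logarithm now bounds the modulus of the integrand by
$$2e^{-x^T\Gamma^{-1}x/2}\,(1+cd|t|^2/N)^{-cN/d^2}.$$

The integral of the last factor over $|t|>N^{0.01}$ is at most $e^{-N^{0.01}}$, and the same is true of $e^{-t^T\Gamma t/2}$. Both are negligible, since $\det\Gamma\le1$ implies $\int e^{-t^T\Gamma t/2}dt\ge1$. ∎

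We apply the lemma to two kinds of configuration.

*Trees.* On a tree in the cube whose edges use distinct loci, Hamming distance equals tree distance. Hence $\widetilde G$ is generated by the rule $\widetilde G(\text{child})=\rho\,\widetilde G(\text{parent})+s\xi$, with independent standard normal variables $\xi$.

*A path with one locus used again.* Take a path whose edges use distinct loci, a vertex $\sigma$ on it, and an edge $\{\sigma',\sigma''\}$ of it whose nearer endpoint $\sigma'$ is at distance $j\ge1$ from $\sigma$. Let $\eta$ be obtained from $\sigma$ by flipping the locus of that edge. Then
$$\widetilde G(\eta)=\rho\,\widetilde G(\sigma)+\rho^j\big(\widetilde G(\sigma'')-\rho\,\widetilde G(\sigma')\big)+s\sqrt{1-\rho^{2j}}\;\xi,\tag{10}$$
with $\xi$ standard normal and independent of the values on the path. Indeed, subtract the first two terms on the right from $\widetilde G(\eta)$. The result has covariance zero with each path vertex, on either side of the edge, and has variance $s^2(1-\rho^{2j})$.

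In both cases the exponent of the Gaussian density is a sum of $d$ squares of linear forms, each with at most four nonzero coefficients, all bounded. Hence $\|\Gamma^{-1}\|\le Cd$. By taking ratios, Lemma 8 also compares conditional densities given the heights on a path.

### Step 2. The ideal chain

Let $g_0$ be standard normal. Given $g_n$, let $g_{n+1}=\rho g_n+s\xi_{n+1}$, where $\xi_{n+1}$ is standard normal conditioned on $g_{n+1}>g_n$. Put
$$\kappa=\sqrt{\alpha/(2-\alpha)},\qquad x_n=\kappa g_n,\qquad z(x)=-\log(1-\Phi(x)),\qquad z_n=z(x_n).$$
The conditioning event is $\xi_{n+1}>x_n$, which has probability $q_n=e^{-z_n}$. We have
$$x_{n+1}=x_n+\alpha(\xi_{n+1}-x_n),$$
and the variables $E_{n+1}=z(\xi_{n+1})-z_n$ are i.i.d. standard exponential.

Recall that $0<z''<1$, and that $z'(x)\asymp1+x$ and $z(x)\asymp(1+x)^2$ for $x\ge0$. Convexity gives $z_{n+1}-z_n\le\alpha E_{n+1}$. When $g_n\ge0$, we also have
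$$z_{n+1}-z_n\ge cE_{n+1},\qquad z_{n+1}-z_n\ge\alpha E_{n+1}-CE_{n+1}^2/z_n.\tag{11}$$
The first bound follows by integrating $z'\asymp1+x$. For the second, put $D=\xi_{n+1}-x_n$. Then $z_{n+1}-z_n\ge\alpha z'(x_n)D\ge\alpha(E_{n+1}-D^2/2)$, and $D\le E_{n+1}/z'(x_n)$.

The chain becomes nonnegative after $O_P(1)$ steps. From then on, $z_n$ grows at least linearly by the first bound in (11). Summing the second bound gives
$$z_n=\alpha(E_1+\dots+E_n)+O_P(\log\ell)\quad\text{uniformly for }n\le\ell^2.$$
Put $\omega=\log\ell$ and $\tau=\min\{n:Nq_n\le\omega\}$. Since $\{\tau\le n\}=\{z_n\ge\ell-\log\omega\}$, the central limit theorem gives
$$\frac{\tau-\ell/\alpha}{\sqrt{\ell/\alpha}}\Rightarrow N(0,1).\tag{12}$$

With high probability, the following also hold:
$$\tau\le\ell^2,\qquad g_0\ge-\ell,\qquad z_\tau\le\ell+\sqrt\ell,\qquad\sum_{n<\tau}(Nq_n)^{-1/2}\le\omega^{-1/4}.\tag{13}$$
The third bound holds because $\max_{n\le\ell^2}E_n=O_P(\log\ell)$. For the fourth, (11) shows that the expected number of $n$ with $g_n\ge0$ and $z_n$ in a given unit interval is bounded. The terms with $g_n\ge0$ therefore have expected sum $O(\omega^{-1/2})$. The other terms contribute $O_P(N^{-1/2})$.

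Write $g_*=\sqrt{2\ell}/\kappa$. If $z_n\sim\ell$, then $g_n\sim g_*$.

### Step 3. The walk follows the ideal chain until time $\tau$

Define a measure $\mathbb Q$ on pairs consisting of a landscape and a path, as follows.

1. Sample $g_0,\dots,g_\tau$, discarding outcomes that violate (13).
2. Choose $\tau$ distinct loci uniformly and flip them in turn, obtaining a path $0=\sigma_0,\dots,\sigma_\tau$.
3. Sample the true landscape conditioned on $G(\sigma_n)=g_n$ for all $n\le\tau$.

The total mass of $\mathbb Q$ tends to $1$.

Let $\mathbb P$ be the law of the landscape and the true walk, stopped by the same rule on heights, or earlier if it ends. Let $b_n$ be the number of neighbours fitter than $\sigma_n$. Given the landscape, the walk follows an increasing path with probability $\prod_n1/b_n$. So by Lemma 8, on the set of outcomes allowed by $\mathbb Q$,
$$\frac{d\mathbb P}{d\mathbb Q}=(1+o(1))\prod_{n<\tau}\frac{(N-n)q_n}{b_n}.\tag{14}$$
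We show that this tends to $1$ in $\mathbb Q$-probability.

By Lemma 8 and the bound $q_n\ge1/N$ for $n<\tau$, the landscape marginal of $\mathbb Q$ has density at most $e^{C\ell^3}$ with respect to the true one. There are at most $e^{C\ell^3}$ small genomes, and each has $|G|>\ell^3$ with true probability at most $e^{-c\ell^6}$. So with high $\mathbb Q$-probability, every small genome has $|G|\le\ell^3$. In all counts below, we may and do count only genomes satisfying this bound.

Write $b_n=b_n'+b_n''$, where $b_n'$ counts fitter neighbours across loci not used by the path. Condition on the path and its heights. By Lemma 8 for trees, each such neighbour is fitter with probability $(1+O(N^{-1/3}))q_n$. Any two are both fitter with probability $(1+O(N^{-1/3}))q_n^2$. The second moment then gives
$$\mathbb E_{\mathbb Q}\Big[\,\Big|\frac{b_n'}{Nq_n}-1\Big|\ \Big|\ \text{path, heights}\Big]\le C(Nq_n)^{-1/2}+CN^{-1/6}.$$
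By (13), the sum of these bounds over $n<\tau$ tends to $0$.

It remains to show that $\sum_{n<\tau}b_n''/(Nq_n)\to0$. Since $b_n''\le\ell^2$, the indices with $Nq_n\ge\ell^5$ contribute at most $1/\ell$.

For each other index $n$, all of $g_n,\dots,g_\tau$ equal $(1+o(1))g_*$. Apply (10) with $\sigma=\sigma_n$. For an earlier edge, monotonicity of the heights gives $G(\sigma'')-\rho G(\sigma')\le\alpha g_n$. For a later edge, this difference is $(\alpha+o(1))g_n$. In both cases the conditional mean in (10) is at most $(1-\alpha^2+o(1))g_n$, and the variance is at most $1$. By Lemma 8,
$$\text{the neighbour }\eta\text{ is fitter than }\sigma\text{ with conditional probability at most }N^{-c}.\tag{15}$$
There are at most $\ell^4$ such neighbours. So with high probability, $b_n''=1$ for all these indices, the one fitter neighbour being $\sigma_{n+1}$. By (13), they contribute at most $\omega^{-1/4}$.

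Thus (14) tends to $1$ in $\mathbb Q$-probability. Since $\mathbb Q$ has mass tending to $1$, it follows that $\|\mathbb P-\mathbb Q\|_{TV}\to0$.

### Step 4. The walk stops soon after time $\tau$

Work under $\mathbb Q$, conditionally on the path and its heights, and put $J=\lceil\omega^2\rceil$. A *continuation* is an increasing path from $\sigma_\tau$ whose loci are distinct and previously unused. We allow length zero.

By Lemma 8, the expected number of continuations of length $j\le J$ with heights in a set $A$ is at most
$$2\,\mathbb E\Big[\mathbf 1_A\prod_{m=0}^{j-1}Nq_{\tau+m}\Big],\tag{16}$$
where the expectation refers to the ideal chain continued from $g_\tau$. By (11),
$$Nq_{\tau+m}\le\omega\,e^{-c(E_{\tau+1}+\dots+E_{\tau+m})}.$$
We deduce that three statements hold with high probability.

*No continuation has length $J$.* By (16), the expected number is at most $2\omega^J\prod_{m=1}^{J-1}(1+cm)^{-1}$, which tends to $0$.

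*No continuation ends at a genome with a fitter neighbour across a previously used locus.* The expected number of continuations of length less than $J$ is at most $2J\omega^J=N^{o(1)}$. Reversing the last step lowers the fitness. Every other used locus belongs to an earlier edge of an increasing path whose final height is at least $g_\tau$. So the proof of (15) applies, conditionally on the heights of that whole path. The expected number of exceptions is at most $N^{-c+o(1)}$.

*Every continuation ends at height $(1+o(1))g_*$.* Fix $\delta>0$. We have $z_{\tau+j}-z_\tau\le E_{\tau+1}+\dots+E_{\tau+j}$, and for $j\le J$ this exceeds $\delta\ell$ with probability at most $2^JN^{-\delta/2}$. By (16), the expected number of such continuations is at most $N^{-\delta/2+o(1)}$.

These three statements concern only the landscape and the path up to time $\tau$. By Step 3, they also hold with high probability under $\mathbb P$. The second forces the rest of the walk to be a continuation. The first and third then give
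$$0\le M-\tau<J=o(\sqrt\ell),\qquad G(\sigma_M)=(1+o_P(1))\,g_*.$$
Finally, $\ell/\alpha=NL/k+O(1)$ and $g_*/\sqrt N=\sqrt{2(2-\alpha)\ell/k}$, with $\ell\sim L$. Together with (12), this proves Theorem 4. ∎
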